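\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{A short proof for hypergraphs with a quarter uniform Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Lin, Wang and Zhou found a coloring condition which guarantees that a $3$-uniform hypergraph has uniform Tur\'an density $1/4$. Their proof, like the later proof through Lamaison's palette theorem, rests on the strong hypergraph regularity lemma and its counting lemma.

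We give a short proof that needs neither these lemmas nor the palette theorem. A greedy deletion argument takes the place of hypergraph regularity. The only results quoted for the upper bound are Ramsey's theorem and Szemer\'edi's regularity lemma for graphs, which is applied once.
\smallskip

\noindent{\bf Keywords:} Uniform Tur\'an density, Reduced hypergraphs, Graph regularity
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $[V]^k$ for the family of $k$-element subsets of a set $V$. For $I\subseteq\NN$, the notation $ijk\in[I]^3$ includes the convention $i<j<k$. A \emph{$3$-graph} $H$ on $V$ is a subset of $[V]^3$, whose members are called \emph{edges}. Its \emph{shadow} $\partial H$ is the set of pairs covered by an edge. We call $H$ \emph{$F$-free} if no subhypergraph of $H$ is isomorphic to $F$. Throughout, $F$ is a $3$-graph with $f$ vertices and at least one edge.

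Tur\'an's problem asks how dense a large $F$-free $3$-graph can be. Few answers are known, and the problem is open even for the complete $3$-graph $K_4^{(3)}$ and for $K_4^{(3)-}$, which has four vertices and three edges. We refer to Keevash's survey~\cite{Keevash}.

\subsection{Tur\'an problems in uniformly dense hypergraphs}

Erd\H os and S\'os~\cite{ES} proposed a version of the problem in which every large vertex set has to be dense. A $3$-graph $H$ on an $n$-element set $V$ is \emph{$(d,\mu)$-dense} if
\[
|H\cap[U]^3|\ge d\binom{|U|}{3}-\mu n^3\qquad\text{for all }U\subseteq V.
\]
The \emph{uniform Tur\'an density} $\piu(F)$ is the supremum of all $d\in[0,1]$ such that arbitrarily large $F$-free $(d,\mu)$-dense $3$-graphs exist for every $\mu>0$.

Glebov, Kr\'al' and Volec~\cite{GKV} proved $\piu(K_4^{(3)-})=1/4$ with the help of a computer, and Reiher, R\"odl and Schacht~\cite{RRS} proved it by the hypergraph regularity method. Reiher~\cite[Theorem~3.3]{Reiher} turned that method into a general reduction to so-called reduced hypergraphs. From this reduction Lamaison~\cite{Lamaison} deduced the \emph{palette theorem}, which says that $\piu(F)$ is determined by constructions based on random colorings of pairs. It underlies much recent progress, including the proofs of $\piu(K_4^{(3)})=1/2$ by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and by Buci\'c~\cite{Bucic}.

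\subsection{Our result}

Fix an ordering $(v_1,\dots,v_f)$ of $V(F)$ and a coloring $\chi$ of $\partial F$. The \emph{pattern} of an edge $\{v_i,v_j,v_k\}$ with $i<j<k$ is the triple $(\chi(v_iv_j),\chi(v_jv_k),\chi(v_iv_k))$. Following Li, Lin, Wang and Zhou~\cite{LLWZ}, let $\mathcal F^{\ge1/4}$ be the class of $3$-graphs for which the next property fails.

\begin{itemize}
\item[($\clubsuit$)] For some ordering and coloring, every edge has pattern (red, red, blue) or (blue, blue, red).
\end{itemize}

The lower bound comes from a well-known construction, which we include for completeness.

\begin{fact}\label{fact:lower}
If $F\in\mathcal F^{\ge1/4}$, then $\piu(F)\ge1/4$.
\end{fact}

\begin{proof}
Color the pairs of $[n]$ red or blue, uniformly and independently, and let $H$ consist of the triples that have one of the two patterns in ($\clubsuit$). Every subhypergraph of $H$ satisfies ($\clubsuit$), so $H$ is $F$-free. For $U\subseteq[n]$, the variable $|H\cap[U]^3|$ has mean $\frac14\binom{|U|}3$, and recoloring one pair changes it by at most $n$. By the bounded differences inequality~\cite{McDiarmid}, it falls more than $\mu n^3$ below its mean with probability at most
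\[
\exp\Bigl(-2(\mu n^3)^2\big/\bigl(\tbinom n2n^2\bigr)\Bigr)\le e^{-4\mu^2n^2}.
\]
There are only $2^n$ sets $U$, so $H$ is $(1/4,\mu)$-dense with probability tending to $1$.
\end{proof}

The class $\mathcal F^{\le1/4}$ of~\cite{LLWZ} consists of the $3$-graphs with the following property.

\begin{itemize}
\item[($\spadesuit$)] For some ordering, some coloring and some $i^\star\in[f]$, every edge $\{v_i,v_j,v_k\}$ with $i<j<k$ is of one of three kinds:
\begin{itemize}
\item[(A1)] its pattern is (blue, violet, red);
\item[(A2)] its pattern is (green, cyan, blue), and $k\le i^\star$;
\item[(A3)] its pattern is (green, black, red), and $j<i^\star<k$.
\end{itemize}
\end{itemize}

Our aim is a simpler proof of the main theorem of that paper.

\begin{theorem}[{\cite[Theorem~1.4]{LLWZ}}]\label{thm:main}
Every $F\in\mathcal F^{\ge1/4}\cap\mathcal F^{\le1/4}$ satisfies $\piu(F)=1/4$.
\end{theorem}

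The index $i^\star$ plays no role in our argument. Theorem~\ref{thm:main} follows at once from Fact~\ref{fact:lower} and the next statement.

\begin{theorem}\label{thm:upper}
Suppose that, for some ordering and coloring, every edge of $F$ has one of the patterns
\[
\textup{(blue, violet, red)},\qquad\textup{(green, cyan, blue)},\qquad\textup{(green, black, red)}.
\]
Then $\piu(F)\le1/4$.
\end{theorem}

That $i^\star$ can be dropped is already known: it is the case $r=3$ of a theorem of Lin, Wang, Zhou and Zhou~\cite[Theorem~1.9]{LWZZ}. Our contribution is the proof, and we now compare it with the two earlier ones.

The proof in~\cite{LLWZ} starts from Reiher's reduction, and hence from the strong regularity and counting lemmas for $3$-graphs. It continues with five intersection lemmas and a triangle-counting lemma of Chen and Sch\"ulke~\cite{CS}. The proof in~\cite{LWZZ} starts from the palette theorem. Once that theorem is granted, only a brief computation with digraphs remains; a particularly short version is due to Ai, Chen, Chen, Yan and Zhao~\cite{ACCYZ}. However, the palette theorem is itself derived from Reiher's reduction by a further argument, which alternates random sampling with Ramsey's theorem over many rounds.

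We use none of these results. The strong regularity and counting lemmas for $3$-graphs are replaced by Lemma~\ref{lem:delete}, whose proof takes two paragraphs. It says that an $F$-free $3$-graph is almost contained in a $3$-graph that has few copies of $F$ and is described by a bounded coloring of pairs. This crude statement is enough because our embedding lemma finds $F$ with a probability that does not depend on the number of colors. The embedding lemma, in turn, needs just one intersection lemma and an estimate for a single random variable.

\begin{remark}
Theorem~\ref{thm:main} includes $\piu(K_4^{(3)-})=1/4$. Let the edges be $v_1v_2v_3$, $v_1v_2v_4$ and $v_1v_3v_4$. Coloring $v_1v_2$, $v_1v_3$, $v_1v_4$, $v_2v_3$, $v_2v_4$, $v_3v_4$ green, blue, red, cyan, black, violet gives ($\spadesuit$) with $i^\star=3$. If ($\clubsuit$) held for some ordering, then directing red pairs forwards and blue pairs backwards would turn each edge into a cyclic triangle. But two of $v_2,v_3,v_4$ are joined to $v_1$ in the same direction.
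\end{remark}

\subsection{Organization}

Section~\ref{sec:reduced} reduces upper bounds on $\piu(F)$ to a question about independently colored pairs. Section~\ref{sec:inter} contains the intersection lemma. In Section~\ref{sec:struct} we prove the embedding lemma and deduce Theorems~\ref{thm:upper} and~\ref{thm:main}. The origins of the individual ideas are indicated where they are used.

\section{Reduced hypergraphs}\label{sec:reduced}

We work with a weighted version of the reduced hypergraphs of~\cite{RRS,Reiher}.

\begin{definition}
A \emph{reduced $3$-graph} $\cA$ with finite index set $I\subseteq\NN$ consists of
\begin{itemize}
\item a finite set $C$ of \emph{colors};
\item a set $\cE\subseteq C^3$ of \emph{admissible} triples, invariant under permuting the coordinates;
\item a probability distribution $p_{ij}=p_{ji}$ on $C$ for each pair $\{i,j\}\subseteq I$.
\end{itemize}
A \emph{random coloring} $x$ gives each pair $\{i,j\}$ a color $x_{ij}$ with distribution $p_{ij}$, independently of the other pairs. It defines a random $3$-graph $G(\cA)$ on $I$, whose edges are the triples $ijk$ with $(x_{ij},x_{jk},x_{ik})\in\cE$. We call $\cA$ \emph{$d$-dense} if every triple in $[I]^3$ is an edge of $G(\cA)$ with probability at least $d$.
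\end{definition}

The following theorem is our substitute for Reiher's reduction.

\begin{theorem}\label{thm:reduction}
Let $d\in[0,1]$. Suppose that there are $N\in\NN$ and $\beta>0$ such that $G(\cA)$ contains a copy of $F$ with probability at least $\beta$ whenever $\cA$ is a $d$-dense reduced $3$-graph with $N$ indices. Then $\piu(F)\le d$.
\end{theorem}

We first state the two classical theorems that we need.

\begin{theorem}[Ramsey~\cite{Ramsey}]
For all $k,s,n\in\NN$ there is $N\in\NN$ such that every $s$-coloring of the $k$-subsets of an $N$-set is constant on the $k$-subsets of some $n$-set.
\end{theorem}

Suppose that the pairs of a set $V$ are colored. For disjoint $X,Y\subseteq V$, let $e_\alpha(X,Y)$ be the number of pairs of color $\alpha$ between $X$ and $Y$, and let $d_\alpha(X,Y)=e_\alpha(X,Y)/(|X||Y|)$. We call $(X,Y)$ \emph{$\xi$-regular} if
\[
\bigl|e_\alpha(X',Y')-d_\alpha(X,Y)|X'||Y'|\bigr|\le\xi|X||Y|
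\]
for every color $\alpha$ and all $X'\subseteq X$, $Y'\subseteq Y$. This follows from the usual notion of $\xi$-regularity in each color.

\begin{theorem}[Szemer\'edi~\cite{Szemeredi}; see~\cite{KS} for several colors]\label{thm:szemeredi}
For all $\xi>0$ and $s,M\in\NN$ there is $t_1\in\NN$ with the following property. If $n$ is large and the pairs of an $n$-set are $s$-colored, then there are disjoint subsets $V_1,\dots,V_t$ of equal size, covering at least $n/2$ vertices, such that $M\le t\le t_1$ and all but at most $\xi\binom t2$ of the pairs $(V_i,V_j)$ with $i<j$ are $\xi$-regular.
\end{theorem}

The next lemma is the only place where the forbidden $3$-graph is used in this section. It is a one-sided relative of the weak regularity lemma of Frieze and Kannan~\cite{FK}, combined with the usual edge-by-edge counting argument (compare~\cite{CFZ}). A \emph{labeled copy} of $F$ is an injective map on $V(F)$ that takes edges to edges.

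\begin{lemma}\label{lem:delete}
For every $F$ and $\delta\in(0,1)$ there is $q\in\NN$ with the following property. For each $F$-free $3$-graph $H$ on an $n$-set $V$ there are graphs $G_1,\dots,G_q$ on $V$ such that the $3$-graph
\[
S=\{e\in[V]^3: e\text{ is not a triangle in any of }G_1,\dots,G_q\}
\]
satisfies $|H\setminus S|\le\delta n^3$ and contains at most $\delta n^f$ labeled copies of $F$.
\end{lemma}

\begin{proof}
Let $F$ have vertices $v_1,\dots,v_f$ and edges $e_1,\dots,e_m$. Put $\eta=\delta^{m+1}/(mf^f)$ and $q=\lceil1/\eta\rceil$. Start with $S=[V]^3$. As long as there is a graph on $V$ whose set $K$ of triangles violates
\begin{equation}\label{eq:dense}
|K\cap S\cap H|\ge\delta|K\cap S|-\eta n^3,
\end{equation}
record this graph and replace $S$ by $S\setminus K$. Each step deletes more than $\eta n^3$ triples, so we stop after at most $q$ steps; add empty graphs to the list if necessary. In each step at most a $\delta$-fraction of the deleted triples lie in $H$. Hence the final $S$ satisfies $|H\setminus S|\le\delta n^3$, and~\eqref{eq:dense} holds for every graph on $V$.

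Fix any partition $V=U_1\cup\dots\cup U_f$. For $0\le r\le m$, let $c_r$ count the maps with $v_i\mapsto u_i\in U_i$ for all $i$ that take $e_1,\dots,e_r$ into $S\cap H$ and the remaining edges into $S$. To compare $c_r$ with $c_{r-1}$, write $e_r=\{v_i,v_j,v_k\}$ and fix the images of the other $f-3$ vertices. Every edge other than $e_r$ now imposes a condition on at most two of $u_i,u_j,u_k$. So the triples meeting all these conditions are exactly the triangles of some tripartite graph on $U_i,U_j,U_k$. Applying~\eqref{eq:dense} to this graph and summing over the fixed images, we get
\[
c_r\ge\delta c_{r-1}-\eta n^f .
\]
Since $H$ is $F$-free, $0=c_m\ge\delta^mc_0-m\eta n^f$, that is, $c_0\le\delta f^{-f}n^f$. If the partition is chosen uniformly at random, then each labeled copy of $F$ in $S$ is counted by $c_0$ with probability $f^{-f}$. Thus there are at most $\delta n^f$ such copies.
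\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:reduction}}]
Fix $\eps\in(0,1)$. The hypothesis remains true if $N$ is increased or $\beta$ is decreased, so assume that $N\ge\max\{f,3/\eps\}$ and $\beta\le\eps$. Choose $M$ so that every $2$-coloring of the triples of an $M$-set has a monochromatic $N$-set. Let $q$ be given by Lemma~\ref{lem:delete} for $\delta=\beta/(8(2M)^f)$, and let $C$ be the set of all subsets of $[q]$. Finally, let $t_1$ be given by Theorem~\ref{thm:szemeredi} for $\xi=\beta/(4M^2|C|^{M^2})$, $s=|C|$ and $M$.

Let $H$ be an $F$-free $3$-graph on a large $n$-set $V$. We shall find $U\subseteq V$ with
\begin{equation}\label{eq:goal}
|U|\ge\frac n{2t_1}\qquad\text{and}\qquad|H\cap[U]^3|\le(d+2\eps)\binom{|U|}3 .
\end{equation}
Then $H$ is not $(d+3\eps,\mu)$-dense for $\mu=\eps/(100t_1^3)$. As $\eps$ is arbitrary, the theorem follows.

Take $G_1,\dots,G_q$ and $S$ from Lemma~\ref{lem:delete}, and give each pair $uv$ the color $\{r:uv\in G_r\}\in C$. Call three colors admissible if their intersection is empty. Thus a triple belongs to $S$ exactly when the colors of its three pairs are admissible.

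\step{Step 1: choose the clusters.}
Apply Theorem~\ref{thm:szemeredi} to this coloring. Choose distinct sets $U_1,\dots,U_M$ from $V_1,\dots,V_t$ uniformly at random, and then independent uniform vertices $u_i\in U_i$. Call the outcome \emph{bad} if $\{u_1,\dots,u_M\}$ contains an edge of $H\setminus S$ or spans a copy of $F$ in $S$. Any given $k$ vertices are all chosen with probability at most $(M/(t|V_1|))^k\le(2M/n)^k$. Therefore
\[
\PP(\text{bad})\le\delta(2M)^3+\delta(2M)^f\le\beta/4 .
\]
With probability at least $1-\binom M2\xi\ge1/2$, all pairs $(U_i,U_j)$ are $\xi$-regular. So we can fix pairwise $\xi$-regular sets $U_1,\dots,U_M$ for which, with only the $u_i$ now random, $\PP(\text{bad})\le\beta/2$.

\step{Step 2: pass to independent colors.}
The distributions $p_{ij}(\alpha)=d_\alpha(U_i,U_j)$ define a reduced $3$-graph $\cA$ with index set $[M]$. For any prescribed colors $\alpha_{ij}$,
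\[
\Bigl|\,\PP(u_iu_j\text{ has color }\alpha_{ij}\text{ for all }i<j)-\prod_{i<j}p_{ij}(\alpha_{ij})\Bigr|\le\binom M2\xi .
\]
This is the graph counting lemma. To see it, write the probability as the mean of a product of indicators, and replace the indicators by their means one at a time. When all vertices except $u_i$ and $u_j$ are fixed, the other indicators only restrict $u_i$ and $u_j$ to subsets of $U_i$ and $U_j$. So each replacement changes the mean by at most $\xi$.

There are at most $|C|^{M^2}$ ways to prescribe the colors. By the choice of $\xi$, the probability of any property of the $3$-graph induced by $S$ on $u_1,\dots,u_M$ is therefore within $\beta/4$ of the corresponding probability for $G(\cA)$. In particular, $G(\cA)$ contains $F$ with probability at most $\beta/2+\beta/4<\beta$.

\step{Step 3: find the sparse set.}
By hypothesis, no $N$ indices induce a $d$-dense part of $\cA$. The choice of $M$ now gives an $N$-set $I\subseteq[M]$ in which every triple is an edge of $G(\cA)$ with probability less than $d$. For $ijk\in[I]^3$ we obtain
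\[
\PP(u_iu_ju_k\in H)\le\PP(u_iu_ju_k\in S)+\PP(\text{bad})\le d+\beta/4+\beta/2\le d+\eps .
\]
Let $U=\bigcup_{i\in I}U_i$. The sets $U_i$ have equal size, so at most a fraction $3/N\le\eps$ of the triples in $U$ meet some $U_i$ more than once. Hence $U$ satisfies~\eqref{eq:goal}.
\end{proof}

\section{An intersection lemma}\label{sec:inter}

In a triple $ijk$, we call $ij$ the \emph{left} pair, $jk$ the \emph{right} pair and $ik$ the \emph{top} pair. Suppose that every triple specifies sets of acceptable colors for its three pairs. The next lemma meets all these requirements at once on a smaller index set. Lemmas of this type go back to~\cite{RRS-vanishing}, and several variants appear in~\cite{BCKMM,GKL,LLWZ}. As in the selection lemma of~\cite{Lamaison}, the proof colors index sets by the position of a failure. We need a version that also bounds the probability of success.

\begin{lemma}\label{lem:inter}
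For all $\eps\in(0,1]$ and $n\ge3$ there are $N\in\NN$ and $\beta>0$ with the following property. Consider a reduced $3$-graph whose index set $J$ has size $N$, and sets $L_{ijk},R_{ijk},T_{ijk}\subseteq C$ for $ijk\in[J]^3$, such that
\begin{equation}\label{eq:inter}
p_{ij}(R_{aij}\cap T_{ibj}\cap L_{ijc})\ge\eps\qquad\text{whenever }a<i<b<j<c\text{ lie in }J.
\end{equation}
Then there is an $n$-set $I\subseteq J$ such that, with probability at least $\beta$, a random coloring $x$ satisfies
\[
x_{ij}\in L_{ijk},\quad x_{jk}\in R_{ijk},\quad x_{ik}\in T_{ijk}\qquad\text{for all }ijk\in[I]^3 .
\]
\end{lemma}

\begin{proof}
Put $m=\lceil2n/\eps\rceil$, $\gamma=\eps2^{-m-1}$ and $\beta=\gamma^{\binom n2}$. For an $n$-set $I\subseteq J$ and $i<j$ in $I$, let
\[
X_{ij}(I)=\bigcap_{a<i}R_{aij}\ \cap\bigcap_{i<b<j}T_{ibj}\ \cap\ \bigcap_{c>j}L_{ijc},
\]
where $a,b,c$ range over $I$ and an empty intersection is $C$. By independence, it suffices to find $I$ with $p_{ij}(X_{ij}(I))\ge\gamma$ for all $i<j$ in $I$.

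Suppose that there is no such $I$. Label each $n$-set by the positions $r<s$, within that set, of a pair for which this inequality fails. If $N$ is large, Ramsey's theorem gives indices
\[
a_1<\dots<a_m<i<b_1<\dots<b_m<j<c_1<\dots<c_m
\]
all of whose $n$-subsets have the same label $(r,s)$. The $m$ sets $Y_\ell=R_{a_\ell ij}\cap T_{ib_\ell j}\cap L_{ijc_\ell}$ each have $p_{ij}$-measure at least $\eps$. So a color with distribution $p_{ij}$ lies in at least $\eps m$ of them on average, and it lies in at least $n$ of them with probability at least $\eps-n/m\ge\eps/2$. Hence there is an $n$-set $\Lambda\subseteq[m]$ with $p_{ij}(\bigcap_{\ell\in\Lambda}Y_\ell)\ge\gamma$.

Form $I$ from $i$ and $j$ together with $r-1$ of the $a_\ell$, $s-r-1$ of the $b_\ell$ and $n-s$ of the $c_\ell$, always with $\ell\in\Lambda$. Then $i$ and $j$ are in positions $r$ and $s$, while $X_{ij}(I)\supseteq\bigcap_{\ell\in\Lambda}Y_\ell$. This contradicts the label of $I$.
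\end{proof}

\section{Structural results}\label{sec:struct}

The number $1/4$ enters through the following estimate. It is an approximate form of the maximum-degree argument used in~\cite{ACCYZ} for digraphs without transitive triangles.

\begin{lemma}\label{lem:quarter}
Let $1/\eps\in\NN$, and let $D$ be a random variable with values in $[0,1]$ and $\EE D^2>1/4+4\eps$. Then some $\Delta\in\{0,\eps,2\eps,\dots,1\}$ satisfies
\[
\PP(D\ge\Delta)\ge\eps\qquad\text{and}\qquad\PP(D\ge1-\Delta+\eps)\ge1-\Delta+\eps .
\]
\end{lemma}

\begin{proof}
Let $X$ be $D$ rounded down to a multiple of $\eps$, so that $\EE X^2>1/4+2\eps$. Let $\Delta$ be the largest multiple of $\eps$ with $\PP(X\ge\Delta)\ge\eps$. Then $\PP(X>\Delta)<\eps$, which gives $\EE X^2\le\Delta^2+\eps$ and so $\Delta>1/2$. Put $t=1-\Delta$. If the second inequality of the lemma fails, then $\PP(X>t)<t+\eps$. Since $\Delta^2-t^2=\Delta-t\in[0,1]$, we get
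\[
\EE X^2\le t^2+(\Delta^2-t^2)\,\PP(X>t)+\PP(X>\Delta)\le t^2+(\Delta-t)t+2\eps=t\Delta+2\eps\le\frac14+2\eps,
\]
a contradiction.
\end{proof}

We can now prove the embedding lemma. The opening second-moment step is due to Reiher, R\"odl and Schacht~\cite{RRS} (see also~\cite{CS}), and the order in which the six colors are chosen follows~\cite{LLWZ}. The main difference is in Step~3. There we intersect the neighborhoods of two colors of the \emph{same} pair, so that no triangles have to be counted and $i^\star$ is not needed.

\begin{lemma}\label{lem:embed}
Let $F$ be as in Theorem~\ref{thm:upper}, and let $1/\eps\ge10$ be an integer. There are $N\in\NN$ and $\beta>0$ such that, for every $(1/4+7\eps)$-dense reduced $3$-graph $\cA$ with $N$ indices, $G(\cA)$ contains a copy of $F$ with probability at least $\beta$.
\end{lemma}

\begin{proof}
Put $n_6=f$. For $r=6,5,\dots,1$, let $n_{r-1}$ and $\beta_r$ be the constants given by Lemma~\ref{lem:inter} for $\eps$ and $n_r$. Choose $N$ so that every coloring of the triples of an $N$-set with $2(1/\eps+1)$ colors has a monochromatic $n_0$-set, and put $\beta=\beta_1\cdots\beta_6/N^f$. These constants depend only on $f$ and $\eps$.

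Let $\cA$ be as in the statement, with index set $[N]$. For colors $u,v$ and distinct indices $i,j,k$, in any order, define
\begin{gather*}
W(u,v)=\{w\in C:(u,w,v)\in\cE\},\qquad
Q_{ijk}(v)=\{u\in C:p_{jk}(W(u,v))\ge\eps\},\\
D_{ijk}(v)=p_{ij}(Q_{ijk}(v)).
\end{gather*}
Thus $Q_{ijk}(v)$ consists of the colors of $ij$ that, together with the color $v$ on $ik$, can be completed to an admissible triple in many ways.

Fix $i<j<k$, and let $u,w,v$ be the random colors of $ij,jk,ik$. The probability that $(u,w,v)\in\cE$ and $u\notin Q_{ijk}(v)$ is at most $\eps$. By the symmetry of $\cE$, so is the probability that $(u,w,v)\in\cE$ and $w\notin Q_{kji}(v)$. As $u,w,v$ are independent,
\[
\frac14+7\eps\le2\eps+\EE\bigl[D_{ijk}(v)D_{kji}(v)\bigr]\le2\eps+\frac{\EE D_{ijk}(v)^2+\EE D_{kji}(v)^2}2 .
\]
So Lemma~\ref{lem:quarter} applies to one of $D_{ijk}(v)$ and $D_{kji}(v)$. Label $ijk$ by a choice of such a variable and by the resulting $\Delta$. Ramsey's theorem gives an $n_0$-set $I_0$ on which the label is constant. Reversing the order of the indices exchanges the two variables and does not affect our conclusion. We may therefore assume that, for all $ijk\in[I_0]^3$, the sets
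\[
A_{ijk}=\{v:D_{ijk}(v)\ge\Delta\}\qquad\text{and}\qquad B_{ijk}=\{v:D_{ijk}(v)\ge1-\Delta+\eps\}
\]
satisfy
\begin{equation}\label{eq:AB}
p_{ik}(A_{ijk})\ge\eps\qquad\text{and}\qquad p_{ik}(B_{ijk})\ge1-\Delta+\eps .
\end{equation}

We now expose six independent random colorings $x,y,z,w^1,w^2,w^3$, one at a time. In Step~$r$ we condition on the colorings already exposed, assume that the earlier steps succeeded, and apply Lemma~\ref{lem:inter} on $I_{r-1}$. Those of the sets $L,R,T$ that we do not specify are equal to $C$. The lemma gives an $n_r$-set $I_r\subseteq I_{r-1}$ on which the next coloring meets its requirements with probability at least $\beta_r$. If it does, we say that the step succeeds. In each step we only have to check~\eqref{eq:inter}.

\step{Step 1: the coloring $x$.}
Take $T_{ijk}=A_{ijk}$, so that~\eqref{eq:inter} follows from~\eqref{eq:AB}. On success,
\begin{equation}\label{eq:x}
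p_{ij}(Q_{ijk}(x_{ik}))\ge\Delta\qquad\text{for all }ijk\in[I_1]^3 .
\end{equation}

\step{Step 2: the coloring $y$.}
Take $T_{ijk}=B_{ijk}$ and $L_{ijk}=Q_{ijk}(x_{ik})$. By~\eqref{eq:AB} and~\eqref{eq:x} we have $p_{ij}(T_{ibj})+p_{ij}(L_{ijc})\ge1+\eps$, which gives~\eqref{eq:inter}. On success,
\begin{equation}\label{eq:y}
y_{ij}\in Q_{ijk}(x_{ik})\quad\text{and}\quad p_{ij}(Q_{ijk}(y_{ik}))\ge1-\Delta+\eps\qquad\text{for all }ijk\in[I_2]^3 .
\end{equation}

\step{Step 3: the coloring $z$.}
Take $L_{ijk}=Q_{ijk}(x_{ik})\cap Q_{ijk}(y_{ik})$. By~\eqref{eq:x} and~\eqref{eq:y}, the $p_{ij}$-measures of these two sets sum to at least $1+\eps$, which gives~\eqref{eq:inter}. On success,
\begin{equation}\label{eq:z}
z_{ij}\in Q_{ijk}(x_{ik})\cap Q_{ijk}(y_{ik})\qquad\text{for all }ijk\in[I_3]^3 .
\end{equation}

\step{Steps 4--6: the colorings $w^1,w^2,w^3$.}
Take $R_{ijk}$ to be $W(y_{ij},x_{ik})$, then $W(z_{ij},y_{ik})$, and then $W(z_{ij},x_{ik})$. By~\eqref{eq:y},~\eqref{eq:z} and the definition of $Q_{ijk}$, each of these sets has $p_{jk}$-measure at least $\eps$, which gives~\eqref{eq:inter}.

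\smallskip
All six steps succeed with probability at least $\beta_1\cdots\beta_6$. When they do, the $f$-set $I=I_6$ satisfies
\begin{equation}\label{eq:final}
(y_{ij},w^1_{jk},x_{ik}),\ (z_{ij},w^2_{jk},y_{ik}),\ (z_{ij},w^3_{jk},x_{ik})\in\cE\qquad\text{for all }ijk\in[I]^3 .
\end{equation}
There are at most $N^f$ possibilities for $I$, so some fixed set $I=\{i_1<\dots<i_f\}$ satisfies~\eqref{eq:final} with probability at least $\beta$.

Let $(v_1,\dots,v_f)$ and $\chi$ be the ordering and coloring from Theorem~\ref{thm:upper}. For $v_rv_s\in\partial F$, give the pair $i_ri_s$ the color that it receives in $x$, $y$, $z$, $w^1$, $w^2$ or $w^3$, according as $\chi(v_rv_s)$ is red, blue, green, violet, cyan or black. Use $x$ on all other pairs. This rule is fixed in advance, so the result is again a random coloring, and the $3$-graph it defines is distributed as $G(\cA)$. The three triples in~\eqref{eq:final} correspond to the three patterns in Theorem~\ref{thm:upper}. Hence, whenever~\eqref{eq:final} holds, $v_r\mapsto i_r$ is a copy of $F$ in this $3$-graph.
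\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:upper} and~\ref{thm:main}}]
Let $F$ be as in Theorem~\ref{thm:upper}. Lemma~\ref{lem:embed} and Theorem~\ref{thm:reduction} give $\piu(F)\le1/4+7\eps$ whenever $1/\eps\ge10$ is an integer. Letting $\eps\to0$ proves Theorem~\ref{thm:upper}. Every $F\in\mathcal F^{\ge1/4}\cap\mathcal F^{\le1/4}$ satisfies the hypothesis of that theorem, and Fact~\ref{fact:lower} supplies the matching lower bound.
\end{proof}

\end{document}
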